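# Slow coupled oscillations in an untruncated nonlinear ocean–atmosphere model

Claude

*Autonomous unpublished manuscript*

## Abstract

Vannitsem, Demaeyer, De Cruz and Ghil found numerically that a 36-variable truncation of a quasi-geostrophic ocean–atmosphere model has a slow, attracting periodic orbit shared by the two fluids. Later simulations showed that this orbit is very sensitive to the number of modes retained. We prove that slow coupled periodic solutions exist in the partial differential equations themselves, with the closed ocean basin and weak eddy dissipation, and in all their sufficiently fine Galerkin truncations.

The proofs apply when the ocean is slow and weakly damped. Increasing the wind-stress coupling then produces any prescribed number of Hopf bifurcations from a zonal state that is stable without this coupling. For weak radiative forcing, this holds for all atmospheric coefficients, all aspect ratios, and any ratio of the Rossby-wave transit time to the thermal relaxation time. For a uniform meridional gradient, it holds at any forcing for which the state without wind stress is stable.

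Finally, we obtain an attracting orbit when the forcing is weak and the transit time is short. For the original cosine forcing, it exists on an open set of coefficients. For a uniform gradient, it exists for all coefficients and all but countably many aspect ratios, with limiting threshold and period in closed form.

## 1. Introduction and motivation

The mid-latitude atmosphere adjusts within weeks, yet it varies together with the ocean over years and decades. Does the ocean merely integrate atmospheric noise, or can the two fluids sustain an oscillation that neither supports alone? The second possibility amounts to a slow periodic solution created by the coupling.

Linear theories suggest a mechanism [2–5]. A sea surface temperature anomaly changes the wind stress, and the resulting current advects the mean temperature gradient. Gallego and Cessi [6] obtained sustained oscillations in a nonlinear model with a zonally averaged, parameterized atmosphere.

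Vannitsem et al. [1] coupled a two-layer channel atmosphere to a closed ocean basin, both mechanically and thermally. In a truncation with 36 variables, they located a Hopf bifurcation and an attracting orbit with a period of about 21 years. Their model has since been widely used to study low-frequency variability (LFV) and predictability, e.g. [7].

Whether this orbit survives at higher resolution was left open in [1]. De Cruz et al. [8] found that the nearly periodic structure breaks up when modes are added. The LFV was absent at several intermediate resolutions, its period ranged from 1 to 100 years at the others, and the ocean had not converged in any run.

A short calculation gives a further reason for caution. The $\beta$-term couples the ocean modes $\phi_2$ and $\phi_4$ of [1] with coefficient $4n/3\pi$. In the notation of Section 2, they form a free oscillator of frequency
$$\frac{4n\beta}{3\pi}\big[(G+4+n^2/4)(G+4+n^2)\big]^{-1/2}.$$
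For $n=1.5$, $\beta=0.2498$, $G=1741$ and $f_0=1.032\times10^{-4}\,\mathrm{s}^{-1}$, its period is 21.2 years. The reported period thus coincides with a free period of the truncated ocean.

For the untruncated equations, Fornasaro, Kuna and Carigi [9] proved well-posedness and the existence of a finite-dimensional global attractor, with eddy dissipation and somewhat different boundary conditions. Their results do not decide whether the attractor contains an oscillation. Hopf bifurcations have been proved for two-layer flows of a single fluid [10, 11], where they arise from the instability of that fluid alone.

The present work proves that the coupling creates slow periodic solutions, and attracting ones, without any truncation. We know of no earlier proof for this model. The linear feedback is the one described in [2–5]. The proofs rest on one feature of the equations: the steady linear response of the wind-stress curl to heating has zero zonal mean. Its Sverdrup flow therefore needs no western boundary current, and the steady linear problem in the closed basin separates by zonal wavenumber.

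Section 2 presents the equations and their slow limit. Periodic solutions are constructed in Section 3.1, their stability is treated in Section 3.2, and heat transport and predictability are discussed in Section 3.3. Section 4 summarizes the results and their limits. Technical proofs are given in four appendices.

## 2. The model equations

### 2.1. Dynamics and thermodynamics

The domain is $\Omega=(0,\ell)\times(0,\pi)$, with $\ell=2\pi/n$. Let $\psi^1,\psi^3$ be the upper and lower atmospheric streamfunctions, $\theta=(\psi^1-\psi^3)/2$, and $\omega$ the vertical velocity. The ocean has streamfunction $\psi_o$ and temperature $T$. In the nondimensional units of [1],
$$\partial_t\Delta\psi^1+J(\psi^1,\Delta\psi^1)+\beta\psi^1_x=-2K'\Delta\theta+\omega,\tag{1a}$$
$$\partial_t\Delta\psi^3+J(\psi^3,\Delta\psi^3)+\beta\psi^3_x=2K'\Delta\theta-\omega-2K\Delta\psi^3+2k\Delta\psi_o,\tag{1b}$$
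$$\theta_t+J(\psi^3,\theta)-\sigma\omega=-h\theta+gT+R_a,\tag{1c}$$
$$\partial_t(\Delta-G)\psi_o+J(\psi_o,\Delta\psi_o)+\beta\partial_x\psi_o=-r\Delta\psi_o+\delta\Delta(\psi^3-\psi_o)+\nu_o\Delta^2\psi_o,\tag{1d}$$
$$T_t+J(\psi_o,T)=\varepsilon(-T+c\theta+R_o+\kappa\Delta T).\tag{1e}$$
Here $J(u,v)=u_xv_y-u_yv_x$, $K=k(1-\nu_a\Delta)$ and $K'=k'(1-\nu_a\Delta)$.

The wind-stress coupling is $\delta=d/f_0$, and $G=L^2/L_R^2$. In terms of the thermal constants of [1],
$$h=\lambda'_a+S_{B,a},\quad g=\tfrac12\lambda'_a+S_{B,o},\quad \varepsilon=\lambda'_o+\sigma'_{B,o},\quad c=(2\lambda'_o+\sigma'_{B,a})/\varepsilon .$$
Thus $1/\varepsilon$ is the thermal relaxation time of the ocean. All coefficients are positive, and we assume $cg<h$, as holds in [1].

The equations of [1] correspond to $\nu_a=\nu_o=\kappa=0$. As in [9, 12], we add eddy dissipation to make the system parabolic. In the atmosphere we do so by making the friction scale selective, which keeps the zonal state below exact. The coefficient $\nu_a>0$ is arbitrary.

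### 2.2. The zonal state and the slow scaling

The forcings $R_a$ and $R_o$ are positive multiples, in a fixed ratio, of a profile $\chi(y)$. We take either $\chi=\cos y$, as in [1], or the uniform gradient $\chi=\pi/2-y$. Set $w=-\chi'$, so that $w=\sin y$ or $w=1$.

There is an exact steady state
$$\psi^3=\psi_o=0,\qquad T=\eta\chi,\qquad \theta=\tfrac12U\chi .\tag{2}$$
Indeed, (1a, b) give $\omega=2K'\Delta\theta$. Equations (1c, e) are then linear equations for $\eta$ and $U$, whose solution is positive because $cg<h$. The amplitude $\eta$ measures the radiative forcing, and $U=O(\eta)$.

Boundary conditions are imposed on departures from (2).

- The atmospheric departures are expanded in the complete basis of [1, 8], namely $\cos ly$ and $e^{imx}\sin ly$ with $l\ge1$ and $m\in n\mathbb Z\setminus\{0\}$. Equations (1a–c) are projected on its span, which removes only the spatial mean. We write $A=-\Delta$ on this basis.
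- The basin is closed, with $\psi_o=\Delta\psi_o=0$ on $\partial\Omega$.
- The ocean temperature departure has zero normal derivative.

From now on, $\boldsymbol\psi=(\psi^1,\psi^3)$, $\theta$ and $T$ denote the departures divided by $\eta$. Put
$$\tau=\varepsilon t,\quad F=\frac{\delta\eta}{\beta\varepsilon},\quad \Gamma=\frac{G\varepsilon}{\beta},\quad \psi_o=\varepsilon F\Phi,\quad \hat r=\frac r\beta,\quad \hat\nu=\frac{\nu_o}\beta .$$
The coupling number $F$ is our bifurcation parameter, and it is varied through $\delta$. The number $\Gamma\ell$ is the long Rossby-wave transit time divided by the thermal time. Eliminating $\omega$ gives
$$\varepsilon\mathcal M_a\boldsymbol\psi_\tau+\mathcal L_a\boldsymbol\psi+\eta\,\mathcal N_a(\boldsymbol\psi,\boldsymbol\psi)=\frac g\sigma(T,-T)-\frac{2k\varepsilon F}{\eta}(0,\Delta\Phi),\tag{3a}$$
$$\Big(\frac\varepsilon\beta\Delta-\Gamma\Big)\Phi_\tau+\Phi_x+\Big(\hat r+\frac{\varepsilon F}\eta\Big)\Delta\Phi-\hat\nu\Delta^2\Phi+\frac{\varepsilon F}\beta J(\Phi,\Delta\Phi)=\Delta\psi^3,\tag{3b}$$
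$$T_\tau+FJ(\Phi,T)=-T+\kappa\Delta T+c\theta+Fw\Phi_x .\tag{3c}$$
Here $\mathcal M_a\boldsymbol\psi=(A\psi^1+\theta/\sigma,\ A\psi^3-\theta/\sigma)$, and $\mathcal N_a$ has components $J(\psi^j,(\mathcal M_a\boldsymbol\psi)^j)$. The linear operator is $\mathcal L_a=\mathcal L_a^0+O(\eta)$, where $\mathcal L_a^0$ is coercive on $D(A)^2$:
$$\operatorname{Re}\langle\mathcal L^0_a\boldsymbol\psi,\boldsymbol\psi\rangle=4\langle K'A\theta,\theta\rangle+2\langle KA\psi^3,\psi^3\rangle+\frac{2h}\sigma\|\theta\|^2.\tag{4}$$
Unmarked norms and products are those of $L^2$. Appendix A gives the functional setting.

### 2.3. The atmospheric response

We consider two cases.

- **Case W (weak forcing).** Either profile is allowed, and $\eta$ is small. In the limit problem we set $\eta=U=0$.
- **Case L (linear profile).** Here $w=1$, and $\eta$ is any fixed value that satisfies condition (S) below.

At $\varepsilon=0$, the linearized atmosphere is in steady balance with $T$. Write this balance as $\theta=\Theta T$ and $\Delta\psi^3=BT$. In both cases, $\Theta$ and $B$ are Fourier multipliers, and we denote their symbols by $\Theta$ and $b$.

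**(S)** The operator $z\mathcal M_a+\mathcal L_a$ is invertible for $\operatorname{Re}z\ge0$, and $\operatorname{Re}(c\Theta)<1$ on every mode.

This condition says that the fast and the slow modes are stable in the absence of wind stress.

On the mode $e^{imx}\sin ly$, let $a^2=m^2+l^2$, identify $K$ and $K'$ with their symbols, and put
$$h_a=h+2\sigma K'a^2,\qquad Q=\beta-Ua^2,$$
$$Y=\frac{Q+\beta}{2a^2}+\frac{iK}m,\qquad E=2\sigma K-\frac{im(\sigma\beta-U/2)}{a^2}.$$
With $v=\Delta\psi^3$, the sum of (1a) and (1b) gives $Q\theta=Yv$. Eliminating $\omega$ between (1b) and (1c) gives $gT=h_a\theta+Ev$. Hence
$$b=\frac{gQ}{h_aY+QE},\qquad \Theta=\frac{gY}{h_aY+QE}.\tag{5}$$
On the zonal modes, $b=0$ and $\Theta=g/h_a$, and both symbols vanish on constants. In particular, **$BT$ always has zero zonal mean**.

For large $a$, we have $|h_aY|\gtrsim a^6/|m|$ and $QE=O(a^4)$. So $b=O(a^{-3})$ and $\Theta=O(a^{-4})$. The operators $B$, $\Theta$ and their adjoints are therefore compact from $L^2$ to $H^1$.

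For $U=0$, put $\xi=Ka^2/(\beta m)$, $p=h_a+2\sigma Ka^2$ and $q=h_a\xi-\sigma\beta m$. Then
$$b=\frac{ga^2}{p+iq},\qquad \frac g\Theta=\frac{p+iq}{1+i\xi}=h_a+\sigma\beta m\,\frac{\xi-i(1+2\xi^2)}{1+\xi^2}.\tag{6}$$
On the modes with $m\neq0$, it follows that
$$\operatorname{Re}b>0,\qquad b/m=O(a^{-6}),\qquad |\Theta|\le g\,(h^2+\sigma^2\beta^2n^2)^{-1/2}.\tag{7}$$
By (4), (7) and $cg<h$, condition (S) is automatic in the limit problem of case W. It also holds in case L for small $\eta$.

### 2.4. The limit model

By the **slow-ocean regime** we mean that the following positive numbers are chosen in order, each below a bound that depends on the earlier choices:

1. the heat diffusivity $\kappa$;
2. the ocean drag $\hat r$;
3. the ocean viscosity $\hat\nu$;
4. the ratio $\varepsilon/\eta$, and also $\eta$ in case W.

An optional fifth step is a sufficiently fine Galerkin truncation. It uses the atmospheric basis above, the sine basis of [1] for $\Phi$, and the cosine basis for $T$.

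Consider linearized solutions proportional to $e^{s\tau}$. When the parameters of step 4 vanish, elimination of $\boldsymbol\psi$ and $T$ leaves
$$\Phi=F\,S(s)Z(s)\Phi,\tag{8}$$
where
$$S(s)=(\partial_x-\Gamma s+\hat r\Delta-\hat\nu\Delta^2)^{-1},\qquad Z(s)=B(s+1-\kappa\Delta-c\Theta)^{-1}w\,\partial_x .$$
The **limit model** is (8) on $L^2$, with $S$ and $Z$ replaced by
$$S_0(s)f=-\int_x^\ell e^{-\Gamma s(x'-x)}f(x',y)\,dx',\qquad Z_0(s)=\frac{imb}{s+1-c\Theta}\circ w .\tag{9}$$
The operator $Z_0$ is multiplication by $w$ followed by a compact Fourier multiplier.

We call $s$ an eigenvalue when the corresponding operator family is singular. Multiplicities are those of Gohberg and Sigal [13], which agree with algebraic multiplicities for (3). We use their Rouché theorem: if holomorphic Fredholm families converge in norm, uniformly on a closed disc, to a family invertible on its boundary, then their total multiplicity in the disc is eventually that of the limit.

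**Lemma 1.** *Let $F$ range over a bounded set. As the parameters of any one of steps 1–4 tend to zero, or as the truncation is refined, the eigenvalues with $\operatorname{Re}s\ge0$ remain bounded. Near each point of this half-plane, the eigenvalues converge, with their multiplicities, to those of the preceding problem. This remains true if $\Gamma=0$ in steps 1–3 and $\Gamma\to0$ is included in step 4.*

The proof is in Appendix B.

## 3. Dynamics of the coupled model

### 3.1. Bifurcations of the zonal state

**Theorem 1.** *Fix any positive $n,\beta,\sigma,k,k',\nu_a,h,g,c$ with $cg<h$, any $\Gamma>0$, and an integer $n_H\ge1$. In the slow-ocean regime of case W or case L, the following statements hold for (3) and for all its sufficiently fine truncations.*

1. *The zonal state is linearly stable at $F=0$.*
2. *Nonconstant time-periodic solutions bifurcate from it at no fewer than $n_H$ distinct values of $F>0$.*
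3. *Near each of these points, the fields $\psi^3$, $\psi_o$ and $T$ all oscillate. The minimal period in $t$ lies between $C^{-1}/\varepsilon$ and $C/\varepsilon$, where $C$ does not depend on the choices in steps 4 and 5.*

*Proof.* Let $N(F)$ and $\bar N(F)$ count the eigenvalues with $\operatorname{Re}s>0$ and with $\operatorname{Re}s\ge0$, respectively. We first establish two properties of the limit model.

*(i) There is an $F_*$ such that zero is not an eigenvalue for $F>F_*$.*

Let $\Phi\ne0$ solve the limit model at $s=0$. The function $v=FZ_0(0)\Phi$ has zero zonal mean. Hence $\Phi=S_0(0)v$ vanishes at $x=0$ as well as at $x=\ell$, and its periodic $x$-derivative is $v$. Therefore
$$\Lambda(0)v=Fwv,\qquad\text{where}\quad\Lambda(s)=\frac{s+1-c\Theta}{b}.\tag{10}$$
This equation separates by zonal wavenumber, so we may assume that $v$ has a single wavenumber $m>0$. Modes with $b=0$ do not occur in $v$. By (5), $g\Lambda(0)=(h_a-cg)Y/Q+E$, and so
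$$g\operatorname{Im}\Lambda(0)=\frac{(h_a-cg)K}{mQ}-\frac{m(\sigma\beta-U/2)}{a^2}.\tag{11}$$

If $w=1$, then $F$ equals $\Lambda(0)$ on some mode. The first term of (11) tends to infinity in modulus as $a\to\infty$, while the second is bounded. Thus only finitely many values of $\Lambda(0)$ are real.

If $w=\sin y$, then $U=0$. For positive constants $c_1,c_2$ independent of the mode,
$$g\operatorname{Im}\Lambda(0)\ge c_1a^5-\sigma\beta,\qquad \operatorname{Re}\Lambda(0)\le c_2a^2 .$$
Normalize $\|v\|=1$ and take the product of (10) with $v$. The imaginary part gives $\sum a^5|\hat v|^2\le\sigma\beta/c_1$. These unit vectors form a compact subset of $L^2$, on which $\langle wv,v\rangle$ has a positive lower bound. The real part then bounds $F$. This proves (i).

*(ii) $N(F)\to\infty$ as $F\to\infty$.*

Put $s=z\sqrt F$ with $\operatorname{Re}z>0$. The operator $-\Gamma sS_0(s)$ is a one-sided convolution with kernel $\Gamma se^{-\Gamma sx}$. This kernel has integral one and $L^1$ norm $|z|/\operatorname{Re}z$, and it concentrates at zero. So $-\Gamma sS_0(s)\to I$ strongly.

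Moreover, $sZ_0(s)$ converges in norm to the compact operator $D=(imb)\circ w$. Consequently
$$I-FS_0(s)Z_0(s)\longrightarrow I+\frac{D}{\Gamma z^2}$$
in norm, locally uniformly in $z$. Each nonreal eigenvalue $\lambda$ of $D$ gives a root of $\Gamma z^2=-\lambda$ with $\operatorname{Re}z>0$. By the Rouché theorem, it suffices to find infinitely many such eigenvalues.

If $w=1$, the eigenvalues are $imb$. They are nonreal for all large $a$, because then
$$\operatorname{Re}\frac gb=\frac{h_a(Q+\beta)}{2Qa^2}+2\sigma K>0 .$$
If $w=\sin y$, the restriction of $Bw$ to each wavenumber $m\ne0$ is of trace class. By (7), its trace has real part
$$\sum_l\operatorname{Re}b(m,l)\,\frac2\pi\int_0^\pi w\sin^2ly\,dy>0 .$$
By Lidskii's theorem, the trace is the sum of the eigenvalues. One eigenvalue therefore has positive real part, and $D$ has a nonreal eigenvalue at each such $m$. Since $D$ is compact, infinitely many of these eigenvalues are distinct. This proves (ii).

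*(iii) Passage to the full equations.*

By (ii), we can choose $F_*<F_1<\dots<F_{n_H+1}$ such that $N(F_{j+1})>\bar N(F_j)$ in the limit model. In that model $\bar N(0)=0$, and by (i) a neighborhood of $s=0$ is free of eigenvalues for $F\in[F_1,F_{n_H+1}]$. Lemma 1 transfers all three facts to (3) and to its fine truncations. Statement 1 follows.

Next we show that imaginary eigenvalues occur only at isolated values of $F$. Let $\Sigma$ be the set of $F\in[0,F_{n_H+1}]$ at which two eigenvalues, possibly equal, have zero sum. One member of such a pair has $\operatorname{Re}s\ge0$, so both lie in a fixed disc.

Locally in $F$, surround this disc by a circle free of spectrum. The product $\prod_{i,j}(s_i+s_j)$ over the enclosed eigenvalues is analytic in $F$, and it vanishes exactly on $\Sigma$. The accumulation points of $\Sigma$ therefore form a set that is both open and closed. Since $0\notin\Sigma$, this set is empty, and $\Sigma$ is finite.

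Each interval $(F_j,F_{j+1})$ thus contains a point $F_0$ with three properties: zero is not an eigenvalue at $F_0$, the zonal state is hyperbolic for nearby $F\ne F_0$, and $N$ changes across $F_0$. The Hopf theorem for a nonzero crossing number [14, 15] applies under these hypotheses, on the finite-dimensional center manifold [16]. It gives nonconstant periodic solutions that tend to the zonal state as $F\to F_0$. They have periods, not necessarily minimal, that tend to $2\pi/\mu$ for some eigenvalue $i\mu$. This proves statement 2.

After normalization, a subsequence of these solutions converges to a nonzero periodic solution of the linearized equations. Its Fourier coefficients in time are eigenvectors with nonzero imaginary eigenvalues. The corresponding frequencies are bounded above and away from zero, uniformly in steps 4 and 5. This gives the bounds on the minimal periods.

Finally, such an eigenvector has $\Phi\ne0$. Otherwise it would also be an eigenvector at $F=0$, because $F$ multiplies only terms that contain $\Phi$. By estimate (B.2), it then has $\psi^3\ne0$ and $T\ne0$ as well. ∎

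No restriction is placed on $\Gamma$. In particular, the theorem allows the value $\Gamma\approx8.5$ that corresponds to the parameters of [1].

### 3.2. An attracting slow orbit

Write the equations as $\mathcal Mu_\tau+\mathcal Lu+\mathcal N(u,u)=0$, with $\mathcal N$ symmetric and bilinear. Suppose that $i\mu$ is a simple eigenvalue, with eigenvector $e$ and adjoint eigenvector $e^*$, and that $\langle\mathcal Me,e^*\rangle=1$. The cubic coefficient in the Hopf normal form $\dot z=sz+\gamma z|z|^2$ is [17]
$$\gamma=-2\langle\mathcal N(e,u_0)+\mathcal N(\bar e,u_2),\,e^*\rangle,\tag{12}$$
where
$$\mathcal Lu_0=-2\mathcal N(e,\bar e),\qquad (2i\mu\mathcal M+\mathcal L)u_2=-\mathcal N(e,e).$$

We say that a system has **property (H)** if there is an $F_c>0$ for which the following hold.

- For $0\le F<F_c$, there is no spectrum in $\operatorname{Re}s\ge0$.
- At $F_c$, the spectrum in this half-plane is a simple pair $\pm i\mu_c\ne0$.
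- At this pair, $\operatorname{Re}(ds/dF)>0$ and $\operatorname{Re}\gamma<0$.

For a parabolic system, (H) yields an exponentially attracting periodic orbit for $F$ slightly above $F_c$ [16, 17].

In case W with $\Gamma=0$, the nonlinear limit of (3) is the scalar equation
$$T_\tau+(1-c\Theta-FwB)T+FJ(PT,T)=0,\qquad PT=-\int_x^\ell BT\,dx'.\tag{13}$$
The streamfunction $PT$ vanishes on all four walls. By (7), $P$ is bounded from $L^2$ to $H_0^1\cap C^1(\bar\Omega)$.

**Theorem 2.** *Assume one of the following.*

*(a) The gradient is uniform, the coefficients $\beta,\sigma,k,k',\nu_a,h,g,c$ are arbitrary with $cg<h$, and $n$ avoids a countable set.*

*(b) The profile is $\cos y$, the numbers $n,k,\nu_a,h,g$ are arbitrary, and $(\beta,\sigma,c,k')$ lies in the nonempty open set constructed in Appendix D.*

*Then (13) has property (H). In the slow-ocean regime of case W, with $\Gamma$ also small in step 4, so do (3) and all its sufficiently fine truncations. The zonal state thus first loses stability to an exponentially attracting periodic orbit, on which both fluids oscillate.*

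*The threshold and the period at onset are, with arbitrarily small relative error, $\delta=\beta\varepsilon F_c/\eta$ and $2\pi/(\varepsilon|\mu_c|)$, where $F_c$ and $\mu_c$ are those of (13). In case (a), they are the values of*
$$F_{ml}=\frac{p-cg-q\mu_{ml}}{ga^2},\qquad \mu_{ml}=\frac{\sigma\beta m-(h_a-cg)\xi}{p}\tag{14}$$
*at the mode that minimizes $F_{ml}$.*

*Proof.* Appendix C shows that (H) passes from (13) to the full and truncated equations. Appendix D proves (H) in case (b). That both fluids oscillate follows as in Theorem 1. It remains to prove (H) in case (a).

For $w=1$, the linear operator is normal. Its zonal modes are stable, and its other eigenvalues are
$$s=-1+c\Theta+Fb=-1+\frac{g\,[c(1+i\xi)+Fa^2]}{p+iq}.$$
Setting $s=i\mu$ gives (14). By (7), each eigenvalue crosses the axis once and transversally, and $F_{ml}\to\infty$ as $a\to\infty$. The minimum is therefore attained.

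Write $m=jn$ with $j\ge1$. Both expressions in (14) are rational in $n$. As $n\to\infty$, we have $\mu_{ml}\sim-C(jn)^3$ and $F_{ml}\sim C'(jn)^8$, with positive constants independent of $j$ and $l$. As $n\to0$,
$$g\beta^2j^2n^2F_{ml}\longrightarrow(h_a-cg)K\Big(\frac1{Ka^2}+\frac{2\sigma}{h_a}\Big)^{-1}\Big|_{a=l},$$
which increases strictly with $l$. Distinct pairs $(j,l)$ thus give distinct rational functions, and no $\mu_{ml}$ vanishes identically. Outside a countable set of $n$, the minimizer is unique and $\mu_c\ne0$.

To find the sign of $\operatorname{Re}\gamma$, we adapt the energy argument familiar from Rayleigh–Bénard convection [18]. Let $\mathcal T(u,v,z)=\int\mathcal N(u,v)z$. Advection conserves $\int T^2$, so polarization gives
$$\mathcal T(u,v,z)+\mathcal T(v,z,u)+\mathcal T(z,u,v)=0 .$$
Take $e=e^*$ to be the unit multiple of $e^{imx}\sin ly$. Since $u_0$ is real,
$$2\operatorname{Re}\mathcal T(e,u_0,\bar e)=-\mathcal T(e,\bar e,u_0)=\tfrac12\langle\mathcal Lu_0,u_0\rangle,$$
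$$2\operatorname{Re}\mathcal T(\bar e,u_2,\bar e)=-\operatorname{Re}\mathcal T(\bar e,\bar e,u_2)=\operatorname{Re}\langle\mathcal Lu_2,u_2\rangle .$$
Hence
$$\operatorname{Re}\gamma=-\tfrac12\langle\mathcal Lu_0,u_0\rangle-\operatorname{Re}\langle\mathcal Lu_2,u_2\rangle.\tag{15}$$
Both terms are nonpositive, because $\mathcal L$ is normal and its spectrum has nonnegative real part at $F_c$.

When $\Phi$ vanishes on the walls, the zonal mean of $J(\Phi,T)$ is the $y$-derivative of the zonal mean of $\Phi_xT$. The zonal mean of $\mathcal N(e,\bar e)$ is therefore $F_c(\operatorname{Re}b)\,\partial_y|e|^2$, which is not zero. So $u_0$ has a nonzero zonal part, on which $\mathcal L\ge1-cg/h>0$. Thus $\operatorname{Re}\gamma<0$. ∎

### 3.3. Heat transport and predictability

In case (a), the orbit has the leading-order form
$$T=2\operatorname{Re}(ze^{imx})\sin ly,\qquad \Phi=2\operatorname{Re}\Big[\frac{bz}{im}(e^{imx}-1)\Big]\sin ly,\qquad z=|z|e^{i\mu_c\tau}.$$
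The temperature pattern travels zonally. The current combines the same wave with an oscillating zonal flow, which closes the gyres.

The mean of $\Phi_xT$ is $2|z|^2(\operatorname{Re}b)\sin^2ly\ge0$. The oscillation thus carries heat poleward, down the gradient that feeds it. This flux is what makes (15) strictly negative.

The orbits of Theorem 2 attract with asymptotic phase [16]. A small initial error in either fluid remains small at all lead times, and it eventually reduces to a phase shift. The period is proportional to $1/\varepsilon$, and hence to the heat capacity of the ocean.

## 4. Concluding remarks

We have shown that slow coupled oscillations belong to the equations underlying [1], and not only to a particular truncation. They arise from a state that is stable without wind stress, they involve both fluids, and they persist at every sufficiently high resolution. In the regimes of Theorem 2, they are attracting.

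The results have three main limitations. First, they are asymptotic. We give no numerical bounds on the small parameters, so the theorems do not certify the particular parameter values simulated in [1]. Nor do we claim that our orbits continue the 21-year orbit of the 36-variable model.

Second, attraction is proved only for weak forcing and small $\Gamma$. The stability of the other solutions in Theorem 1 remains open, and the chaotic regime of [1] is not treated here.

Third, the proofs require some eddy dissipation, although it may be arbitrarily weak. The insulating walls also lead to a cosine basis for the ocean temperature, whereas [1, 8] use sines. Formula (14) provides a resolution-independent benchmark for simulations made with these choices.

## Appendix A. Functional setting

Let
$$V=D(A)^2\times(H^2\cap H^1_0)\times H^1,\qquad X=D(A^{1/2})^2\times H_0^1\times L^2 .$$
After a change of sign in (3b), the operator $\mathcal M$ defines a scalar product on $X$.

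Write $\mathcal L=\mathcal L_0+\mathcal L_1$, where $\mathcal L_0$ consists of the atmospheric friction, $\hat\nu\Delta^2$ and $1-\kappa\Delta$. Then $\mathcal L_0$ is symmetric and coercive on $V$. The remainder $\mathcal L_1$ is bounded from $V$ to $X'$ and affine in $F$. So $\mathcal M^{-1}\mathcal L$ is an analytic family of sectorial operators on $X$, with compact resolvent.

The identity $\int\varphi J(\psi,\Delta\tilde\psi)=-\int\Delta\tilde\psi\,J(\psi,\varphi)$ and the embedding $H^{1/2}\subset L^4$ show that $\mathcal N$ is bounded from $V\times V$ to $V'$. The fractional domain $X^{3/4}$ lies in $(H^{5/2})^3\times H^{3/2}$. Together with $H^{3/2}\subset L^\infty$, the same facts show that $\mathcal M^{-1}\mathcal N$ is bounded from $X^{3/4}\times X^{3/4}$ to $X$. The center manifold, Hopf and orbital stability theorems of [16] therefore apply in $X^{3/4}$.

## Appendix B. Proof of Lemma 1

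By the Rouché theorem, each step requires a bound on $|s|$ and norm convergence of the operator families near $\operatorname{Re}s\ge0$. We work in $\operatorname{Re}s\ge-s_0$, where $s_0>0$ is small and may depend on the earlier steps. We use repeatedly that a strongly convergent sequence, applied after a compact operator, converges in norm. Convergence is locally uniform in $s$ by Vitali's theorem.

**Step 1: $\kappa\to0$.** Put $\mathcal E=(s+1-\kappa\Delta)^{-1}$ and $R=(s+1-\kappa\Delta-c\Theta)^{-1}$. The cosine expansion shows that $\mathcal E$ has norm at most $|s+1|^{-1}$ on both $L^2$ and $H^1$. It also shows that $\mathcal E\to(s+1)^{-1}$ strongly on both spaces.

The operator $\Theta$ is normal, and $\sup\operatorname{Re}(c\Theta)<1$. An energy estimate, together with a Neumann series for large $|s|$, gives $\|R\|\le C/(1+|s|)$ on $L^2$, uniformly in $\kappa$. The identity $R^*=\mathcal E^*+c\,\mathcal E^*\Theta^*R^*$ gives the same bound for $R^*$ on $H^1$. Since $\Theta^*:L^2\to H^1$ is compact, it also gives strong convergence of $R^*$ on $H^1$.

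Now $Z^*=-w\,\partial_xR^*B^*$, and $B^*:L^2\to H^1$ is compact. Hence $Z$ extends to a compact operator on $L^2$, with
$$\|Z(s)\|\le\frac C{1+|s|},\qquad \|Z(s)-Z_0(s)\|\to0.\tag{B.1}$$
For steps 1–3, it now suffices to show that $S$ is uniformly bounded and converges strongly.

**Step 2: $\hat r\to0$.** Let $(\partial_x-\Gamma s+\hat r\Delta)\Phi=f$ with $\Phi\in H^1_0$. Testing with $x\Phi$ gives
$$\tfrac12\|\Phi\|^2+\Gamma\operatorname{Re}s\int x|\Phi|^2+\hat r\int x|\nabla\Phi|^2=-\operatorname{Re}\langle f,x\Phi\rangle .$$
So $\|S\|\le4\ell$ when $\Gamma s_0\ell\le1/4$. The same bound holds for $S_0$.

For $f\in C_c^\infty(\Omega)$, set $\Phi_0=S_0f$ and $\rho=\Phi-\Phi_0$. Then $\rho$ vanishes on all walls except $x=0$, and it solves the same equation with source $-\hat r\Delta\Phi_0$. Testing with $x\rho$ gives
$$\tfrac14\|\rho\|^2\le\frac{\hat r}2\int_0^\pi|\Phi_0(0,y)|^2dy+\hat r\ell\,\|\Delta\Phi_0\|\,\|\rho\|.$$
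By density, $S\to S_0$ strongly on $L^2$.

**Step 3: $\hat\nu\to0$.** For $\Phi=S(s)f$,
$$\Gamma\operatorname{Re}s\,\|\Phi\|^2+\hat r\|\nabla\Phi\|^2+\hat\nu\|\Delta\Phi\|^2=-\operatorname{Re}\langle f,\Phi\rangle .$$
If $\Gamma s_0\le\hat r/2$, this bounds $\Phi$ in $H_0^1$, uniformly in $\hat\nu$. Every weak limit solves the problem with $\hat\nu=0$. Comparing the two energy identities gives strong convergence in $H^1_0$.

**Step 4.** With the dissipation fixed, $s\mathcal M+\mathcal L:V\to V'$ converges in norm for bounded $s$. Its limit reduces to (8) by elimination of invertible blocks, which preserves multiplicities.

To bound $s$, let $\operatorname{Re}s\ge0$. The operator $(\varepsilon s\mathcal M_a+\mathcal L_a)^{-1}$ is uniformly bounded from $L^2$ to $H^2$. This follows from (4) in case W, and from (S) and sectoriality in case L. Thus
$$\|\boldsymbol\psi\|_{H^2}\le C\big(\|T\|+(\varepsilon/\eta)\|\Phi\|_{H^2}\big).$$
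Testing the linearization of (3b) with $\Phi$ gives $\|\Phi\|_{H^2}\le C\|\Delta\psi^3\|$, uniformly in $\Gamma\ge0$. For small $\varepsilon/\eta$, we conclude that
$$\|\Phi\|_{H^2}\le C\|\Delta\psi^3\|,\qquad \|\boldsymbol\psi\|_{H^2}\le C\|T\|.\tag{B.2}$$
Every eigenvector therefore has $T\ne0$, and (3c) gives $|s+1|\le C$.

**Step 5.** The Galerkin projections $\Pi$ commute with $\mathcal L_0$ and converge strongly on $V$. The truncated eigenproblem is
$$u+\Pi\mathcal L_0^{-1}(s\mathcal M+\mathcal L_1)u=0 .$$
The operator following $\Pi$ is compact on $V$, so the families converge in norm. The estimates of step 4 also hold for the truncations, because $\mathcal L_a$ is coercive in case W and acts mode by mode in case L. ∎

## Appendix C. Persistence of property (H)

Lemma 1 preserves the spectral conditions in (H). The simple eigenvalue is analytic in $F$, so its derivative converges along with it. We must show that $\gamma$ converges in each step.

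**Step 1.** The scalar equation is (13) with the term $-\kappa\Delta T$ added on the left. The operator $\mathcal C=c\Theta+FwB$ and its adjoint are compact from $L^2$ to $H^1$. Hence $\mathcal E\mathcal C$ and $\mathcal E^*\mathcal C^*$ converge in norm between these spaces. The eigenvectors $e=\mathcal E\mathcal Ce$ and $e^*=\mathcal E^*\mathcal C^*e^*$ therefore converge in $H^1$.

The resolvent $(I-\mathcal E\mathcal C)^{-1}\mathcal E$ converges strongly on $L^2$ at $s=0$ and at $s=2i\mu$. Since $P$ maps $L^2$ into $C^1(\bar\Omega)$, the fields $u_0$ and $u_2$ converge in $L^2$.

Every derivative of $u_j$ in (12) can be removed by the identity $\int\varphi J(Pe,u_j)=-\int u_jJ(Pe,\varphi)$, or by its analogue for $\bar e$. So $\gamma$ converges.

**Steps 2 and 3.** Now $\kappa$ is fixed, and $P$ is replaced by $S(0)B$. We claim that this operator converges strongly from $L^2$ to $H_0^1$. For step 3, this was shown in Appendix B.

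For step 2, the limit $\Phi_0=PT$ belongs to $H_0^1$, and hence so does $\rho=\Phi-\Phi_0$. Testing its equation with $\rho$ gives
$$\|\nabla\rho\|^2=-\operatorname{Re}\langle\nabla\Phi_0,\nabla\rho\rangle .$$
So $\nabla\rho$ is bounded. It tends weakly to zero, because $\rho\to0$ in $L^2$, and the same identity then gives strong convergence.

Since $H^1\subset L^2$ is compact, $S(0)B$ converges in norm from $H^1$ to $H^1_0$. Wente's inequality [19] states that
$$\Big|\int\varphi J(\Phi,T)\Big|\le C\|\varphi\|_{H^1}\|\Phi\|_{H^1}\|T\|_{H^1}\qquad(\Phi\in H_0^1).$$
It follows that $\mathcal L$ and $\mathcal N$ converge in norm as maps from $H^1$ and $H^1\times H^1$ to $(H^1)'$. All the ingredients of (12) therefore converge.

**Steps 4 and 5.** In step 4, the maps $\mathcal M$, $\mathcal L$ and $\mathcal N$ converge in norm on $V$, with values in $V'$. In the limit, $\mathcal M$ and $\mathcal N$ have only a temperature component, so (12) reduces to the coefficient of the scalar equation.

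In step 5, the argument of Appendix B, applied also to the adjoint, gives convergence of $e,e^*,u_0,u_2$ in $V$. Since $\mathcal N$ is bounded on $V\times V$, the coefficient $\gamma$ converges again. ∎

## Appendix D. The cosine profile

We prove (H) for (13) with $w=\sin y$. The parameters are chosen in order: $\beta$ large with $\sigma\beta^2$ small, then $h-cg$ small, and then $k'$ small. At a wavenumber $m>0$, we write $A=m^2-\partial_y^2$, with Dirichlet conditions.

### D.1. A Sturm–Liouville problem

Let $f_1$ be the lowest eigenvalue of $Kv=fwv$ at $m=n$, with eigenfunction $v_1>0$. It is simple. Choose $f_2>f_1$ below all the other eigenvalues for all $m\ge n$. With $u_1=A^{-1}v_1>0$, we claim that
$$\int_0^\pi(v_1^2)'(v_1u_1)'dy=2\int_0^\pi\big(v_1u_1v_1'^{\,2}+v_1^2v_1'u_1'\big)dy>0.\tag{D.1}$$

Both functions are symmetric about $\pi/2$. On $(0,\pi/2)$, the ratio $v_1''/v_1$ decreases, while $v_1'(0)>0$ and $v_1'(\pi/2)=0$. Hence $v_1'\ge0$ there.

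On the same interval, $(n^2-\partial_y^2)u_1'=v_1'\ge0$, with $u_1''(0)=0$ and $u_1'(\pi/2)=0$. The maximum principle gives $u_1'\ge0$, and (D.1) follows.

### D.2. The wave spectrum at $k'=0$ and $cg=h$

The bound on $\Theta$ in (7) remains valid at these boundary values. An eigenfunction $\hat T(y)e^{imx}$ with $\operatorname{Re}s\ge0$ thus corresponds, through $v=B\hat T$, to a solution of $\Lambda(s)v=Fwv$. Put
$$\zeta=\frac{\sigma\beta m}h,\qquad f=\frac{gF}\sigma,\qquad s=\frac{i\zeta+\sigma z/h}{1-i\zeta}.$$
By (6), the eigenproblem becomes
$$\Big(1+s+\frac{iz}{\beta m}\Big)Kv+zA^{-1}v=fwv.\tag{D.2}$$

Take the product with $v$, and set
$$\tilde\xi=\frac{\langle Kv,v\rangle}{\beta m\langle A^{-1}v,v\rangle},\qquad \phi=\frac{gF\langle wv,v\rangle}{h\langle A^{-1}v,v\rangle}.$$
The result is
$$1+s=\frac{1+\phi+i\tilde\xi}{1+2\zeta\tilde\xi+i(\tilde\xi-\zeta)} .$$
The condition $\operatorname{Re}s\ge0$ therefore implies
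$$\phi\ge2\zeta\tilde\xi-\frac{\zeta(\tilde\xi-\zeta)}{1+2\zeta\tilde\xi}\ge\zeta\tilde\xi,$$
which says that $f\langle wv,v\rangle\ge\langle Kv,v\rangle$.

For $f\le f_2$, this inequality forces $m=n$ and bounds normalized eigenfunctions in $H_0^1$. In particular, $\langle A^{-1}v,v\rangle$ is bounded below.

Now let $\beta\to\infty$ and $\sigma\beta^2\to0$. The product of (D.2) with $v$ shows that $z$ remains bounded. Moreover,
$$(1+\zeta^2)\,\frac h\sigma\operatorname{Re}s=\operatorname{Re}z-\zeta\operatorname{Im}z-\frac{\sigma\beta^2n^2}h=\operatorname{Re}z+o(1).$$
As a family of maps from $H_0^1$ to $H^{-1}$, Eq. (D.2) converges in norm to the self-adjoint problem $Kv+zA^{-1}v=fwv$. For $f\le f_2$, exactly one eigenvalue of this problem reaches zero. It does so at $f_1$, it is simple, and
$$\frac{dz}{df}=\frac{\langle wv_1,v_1\rangle}{\langle u_1,v_1\rangle}>0 .$$
By the Rouché theorem, the spectral conditions in (H) hold on the wave modes near this limit. The frequency is $\mu_c=\zeta(1+o(1))\ne0$.

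At the threshold, we can normalize so that $v\to v_1$ in $H_0^1$. By (6),
$$g\hat T=h(1-i\zeta)A^{-1}v+\Big(2\sigma+\frac{ih}{\beta n}\Big)Kv .$$
Equation (D.2) bounds $Kv$ in $H^1$, so $\hat T\to(h/g)u_1$ in $H^1$. By (D.1), we can fix $\beta$ and $\sigma$ such that
$$\mathcal I=\frac{\int(v^2)'\,\big(\operatorname{Re}\,v\overline{\hat T}\,\big)'dy}{\int v\hat T\,dy}\quad\text{satisfies}\quad\operatorname{Re}\mathcal I>0 .$$

### D.3. The cubic coefficient

For $k'\ge0$ and $cg\le h$, we have $|b|\le g/(2\sigma K)$. Together with the bound on $\Theta$ in (7), this gives
$$|\Lambda(s)^{-1}|\le\frac{C}{a^2(1+|s|)}$$
on the wave modes, uniformly in $(k',c)$ and near $\operatorname{Re}s\ge0$. Each symbol is continuous in $(k',c)$, so $\Lambda(s)^{-1}$ is norm continuous from $L^2$ to $H^1$.

The spectral conditions therefore persist for small $k'>0$ and small $h-cg>0$, and the zonal modes are then stable as well. The functions $v$ and $\hat T=F(s+1-c\Theta)^{-1}wv$ vary continuously in $H^1$, and $v$ stays bounded in $H^2$.

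Take $e=\hat Te^{inx}$. Since $\Lambda(s)v=Fwv$, the adjoint eigenvector acts on the wavenumber-$n$ component $u_n$ of a field $u$ as $\int vu_n\,dy\big/\int v\hat T\,dy$.

The field $u_2$ and the wave part of $u_0$ stay bounded in $L^2$, and $P$ stays bounded from $L^2$ to $H_0^1$. After the integration by parts used in Appendix C, their contributions to (12) are $O(1)$.

The zonal part of $u_0$ is
$$u_0^{\rm z}=-2F(1-c\Theta)^{-1}\big(\operatorname{Re}\,v\overline{\hat T}\,\big)' .$$
Since $Pu_0^{\rm z}=0$, its contribution to $\gamma$ is $F\int(v^2)'u_0^{\rm z}\,dy\big/\int v\hat T\,dy$. On zonal functions of zero mean, $(1-c\Theta)^{-1}$ tends strongly to $h/(h-cg)$ as $k'\to0$. Letting $k'\to0$ first and $cg\uparrow h$ afterwards, we obtain
$$\gamma=-\frac{2hF_c^2}{h-cg}\,\big(\mathcal I+o(1)\big)+O(1).$$
Thus $\operatorname{Re}\gamma<0$ when $h-cg$ is small and $k'$ is then chosen small enough. Property (H) is an open condition, so it holds on a nonempty open set of $(\beta,\sigma,c,k')$. ∎
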